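\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{stp}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\title{Floer homology of Lagrangians in degenerate composition}
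\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Floer homology of closed monotone Lagrangians $L_0$ and
$L\times T$ in a product $X\times Y$. If the set $L_0\cap(L\times Y)$
projects into an embedded monotone Lagrangian $K\subset Y$, we
construct two spectral sequences which compute it from local systems
on $K$. The intersection need not be clean, or even a manifold, and
minimal Maslov number two is allowed. If $Y$ is a point and the
intersection is clean, the statement is a theorem of Schm\"aschke. It
follows that the composition theorem of Wehrheim and Woodward needs
transversality and injectivity over one point of $K$ only. The result
fails for immersed $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Floer homology of two closed monotone Lagrangians
\cite{Flo88,Oh93} is defined after a generic perturbation. To compute
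it one would rather leave the Lagrangians where they are.
Schm\"aschke \cite[Thm.~1.1]{Sch} does this for pairs which intersect
cleanly and have minimal Maslov number $N\ge3$. His first spectral
sequence leads from the homology of the intersection to a graded
vector space $HF^\loc$, and his second one leads from
$\Z_2[\lambda^{\pm1}]\otimes HF^\loc$ to Floer homology. In this paper
we replace one of the Lagrangians by a Lagrangian correspondence and
drop the assumption that the intersection is clean. The vector space
$HF^\loc$ becomes a local system.

Let $X$ and $Y$ be closed symplectic manifolds. Let
$L_0\subset X\times Y$ and $L\subset X$ be closed connected
Lagrangians, and let $K,T\subset Y$ be closed Lagrangians. Fix a
connected component $\cP$ of the space of paths from $L_0$ to
$L\times Y$, and let $C\subset L_0\cap(L\times Y)$ be the set of
constant paths in $\cP$. The Floer complex of $(L_0,L\times T)$ is
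generated by chords in $\cP$. Our only assumption on the intersection
is the inclusion of sets
\begin{equation}\label{eq:K}\tag{K}
  \pr_Y(C)\subset K\,.
\end{equation}
We write $C_y$ for the fibre of $C$ over $y\in K$.

To state monotonicity let $e:K\sqcup T\sqcup\cP\to Y$ be given by the
inclusions and by $\gamma\mapsto\pr_Y\gamma(1)$, and let $H^*(e)$ be
the cohomology of its mapping cone. A $2$-cycle of the cone is a
surface in $Y$ whose boundary circles lie on $K$, lie on $T$, or are
attached to annuli swept out by loops in $\cP$. Area and Maslov index
define classes $[\omega]$ and $\mu$ (see Section~\ref{sec:action}). We
assume that for some $\tau>0$ and some integer $N\ge2$
\begin{equation}\label{eq:M}\tag{M}
  [\omega]=\tau\mu\in H^2(e;\R),\qquad \mu\in N\cdot H^2(e;\Z)\,.
\end{equation}
If $Y$ is a point then $H^2(e)=H^1(\cP)$, and this is the assumption
of \cite{Sch} with $N=2$ allowed. If $X$ and $Y$ are simply connected,
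capping off loops shows that \eqref{eq:M} holds as soon as the four
Lagrangians are $\tau$-monotone with minimal Maslov numbers divisible
by $N$. If $N=2$ we denote by $w_G\in\Z_2$ the number of Maslov two
discs through a point of a Lagrangian $G$, and we assume that
$w_T=w_{L_0}+w_L$. This is needed for the Floer differential to square
to zero. We use cohomological conventions and coefficients in
$\Lambda=\Z_2[\lambda^{\pm1}]$, where $\deg\lambda=N$.

The action of a point of $C$ is defined modulo $\tau N$. The set
$S\subset\R$ of all action values may be infinite, but $S$ and $S-S$
are closed sets of measure zero. We normalize the action such that
$0\notin S$. We cover $S\cap(0,\tau N)$ by disjoint half-open intervals
$I_1<\dots<I_\kappa$ in $(0,\tau N)$ which meet $S$ and have their end
points outside $S$. We call them \emph{windows}. Fix a small $\e>0$
outside $S-S$. For $y\in K$ let $g_y$ be a function on $K$ with a
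non-degenerate minimum $g_y(y)=0$ which increases radially to the
constant value $\e$, and let $K_y$ be the graph of $dg_y$ in a
Weinstein neighbourhood. If the windows are short, all points of
$L_0\cap(L\times K_y)$ with action in $I_i$ belong to $C_y$. So the
Floer cohomology $HF^*_{I_i}(L_0,L\times K_y)$ in this window is the
local Floer cohomology of a part of the fibre.

\begin{thm}\label{thm:main}
Assume \eqref{eq:K} and \eqref{eq:M}, and let the windows be
sufficiently short. There are spectral sequences $E_{\loc,r}^{**}$,
$r\ge1$, and $E_r^{**}$, $r\ge2$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The differentials on the $r$-th pages have degree $(r,1-r)$.
\item $E_\loc$ is a spectral sequence of local systems of finite rank
  on $K$. Its first page vanishes unless $1\le i\le\kappa$, and has
  the stalks
  \[
  (E^{ij}_{\loc,1})_y\cong HF^{i+j}_{I_i}(L_0,L\times K_y)\,.
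  \]
  If $L_0$ intersects $L\times Y$ cleanly near $C_y$ and the windows
  separate the action values of $C_y$, this stalk is
  $\bigoplus_BH^{i+j-\mu(B)}(B;\Z_2)$. Here $B$ runs over the
  components of $C_y$ with action in $I_i$, and $\mu(B)$ is the index
  of $B$.
\item $E_\loc$ converges to a graded local system $\cH^*$. The Floer
  cohomology of $(K,T)$ with coefficients in $\cH^q$ is defined, and
  \[
  E_2^{pq}\cong HF^p(K,T;\cH^q)\,.
  \]
\item $E$ converges and
  $\bigoplus_{p+q=*}E_\infty^{pq}\cong HF^*(L_0,L\times T)$.
\end{enumerate}
\end{thm}

If $Y$ is a point, then \eqref{eq:K} is void, $\cH^*$ is the Floer
cohomology in the action window $[0,\tau N)$, and
$E_2=\Lambda\otimes\cH^*$. For clean intersections and $N\ge3$ the
theorem is then the cohomological form of \cite[Thm.~1.1]{Sch}. We do
not treat orientations, so the integral version in \cite{Sch} is not
covered.

Condition \eqref{eq:K} is much weaker than cleanness. For a local
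example let $L$ be the zero section of $T^*\R$, and let
$L_0\subset T^*\R\times T^*K$ be the graph of the differential of
$\psi(x^2-a(y))$. Here $a\ge0$ is any smooth function, and $\psi$
vanishes on $(-\infty,0]$ and has positive derivative elsewhere. Then
\eqref{eq:K} holds and $C=\{x^2\le a(y)\}$. The fibres are points over
an arbitrary closed set and intervals over its complement.

The second spectral sequence comes from a statement about modules.
Let $\cF$ be the monotone Fukaya category of $Y$, with local systems,
for the value $w_{L_0}+w_L$ of the disc count (see
Section~\ref{sec:floer}).

\begin{thm}\label{thm:module}
Assume \eqref{eq:K} and \eqref{eq:M}. The $\cF$-module
$T\mapsto CF^*(L_0,L\times T)$ is quasi-isomorphic to a module with a
finite increasing filtration whose $q$-th subquotient is
$T\mapsto CF^{*-q}(K,T;\cH^q)$. In particular the same $E_\loc$ and
$\cH^*$ serve for all objects $T$ of $\cF$.
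\end{thm}

The rank of a local system can be read off at one point. So it is
enough to understand a single fibre, however degenerate the others
are.

\begin{cor}\label{cor:one}
Assume in addition that $K$ is connected and that $L_0$ intersects
$L\times Y$ cleanly near one non-empty fibre $C_y$.
\begin{enumerate}[label=(\roman*)]
\item If $C_y$ is a point, then $HF^*(L_0,L\times T)\cong HF^*(K,T)$ up
  to a shift.
\item If $K$ is simply connected and $HF^*(K,T)$ is defined, then
  \[
  \rk_\Lambda HF^*(L_0,L\times T)\le
  \dim H^*(C_y;\Z_2)\cdot\rk_\Lambda HF^*(K,T)\,.
  \]
\item If $C_y$ is connected and $L_0$ is displaceable from $L\times K$,
  then \[N\le\dim K+\dim C_y+1\,.\]
\end{enumerate}
\end{cor}
\begin{proof}
In (i) the local system $\cH^*$ has rank one over $\Z_2$ and is
therefore trivial. In (ii) it is trivial of rank at most
$\dim H^*(C_y;\Z_2)$. In (iii) the fibre has a single action value, so
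after a shift $\cH^*$ has the stalk $H^*(C_y;\Z_2)$. In particular
$\cH^0=\Z_2$, and we may take $T=K$. Suppose that
$N>\dim K+\dim C_y+1$. Then $E_2^{00}=HF^0(K,K)\ne0$ by \cite{Oh96},
and $E_2^{pq}=0$ unless $p\in[0,\dim K]+N\Z$ and $0\le q\le\dim C_y$.
Hence no differential starts or ends at $E^{00}$. It follows that
$HF^*(L_0,L\times K)\ne0$, which is a contradiction.
\end{proof}

The composition of two correspondences $L_{01}\subset M_0^-\times M_1$
and $L_{12}\subset M_1^-\times M_2$ is the case in which
$X=M_1\times M_1^-$, $Y=M_0^-\times M_2$, $L_0=L_{01}\times L_{12}$ and
$L$ is the diagonal. There (i) is the isomorphism of Wehrheim and
Woodward \cite{WW12}, who assume transversality and injectivity
everywhere.

The next consequence concerns two Lagrangians in a manifold which is
not a product. The setting of \cite{Sch} corresponds to the case in
which $W$ is Lagrangian.

\begin{cor}\label{cor:coiso}
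Let $M$ and $Y$ be closed and simply connected. Let $W\subset M$ be a
closed coisotropic submanifold whose characteristic leaves are the
fibres of a fibre bundle $\pi:W\to Y$, and let
$\Gamma\subset M^-\times Y$ be the graph of $\pi$. Let $L\subset M$ and
$K,T\subset Y$ be closed connected Lagrangians with
$\pi(L\cap W)\subset K$. Suppose that $\Gamma,L,K,T$ and $\pi^{-1}(T)$
are $\tau$-monotone with minimal Maslov numbers divisible by $N\ge3$.
Then the sequence $E$ of Theorem~\ref{thm:main} for $L_0=\Gamma$
converges to $HF^*(L,\pi^{-1}(T))$, up to a shift.
\end{cor}
\begin{proof}
It converges to $HF^*(\Gamma,L\times T)$. Now exchange the two factors.
The intersection of $\Gamma$ with $M\times T$ is transverse and
projects bijectively to $\pi^{-1}(T)$, so Corollary~\ref{cor:one}(i)
applies.
\end{proof}

One cannot replace $K$ in \eqref{eq:K} by an immersed Lagrangian, even
if its components are embedded.

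\begin{prp}\label{prp:sharp}
There are $L_0,L,T$ and $K_1,\dots,K_m$, each $K_i$ satisfying
\eqref{eq:M}, such that $\pr_Y(C)\subset K_1\cup\dots\cup K_m$, every
$K_i$ is displaceable from $T$, and $HF^*(L_0,L\times T)\neq0$.
\end{prp}
\begin{proof}
Let $X$ be a point, $Y=S^2\times S^2$ and $N=2$. Let $L_0=T$ be the
antidiagonal. Its minimal Maslov number is four, so $HF^*(T,T)\ne0$ by
\cite{Oh96}. The torus $\{x_3+y_3=0,\ x\cdot y=-1/2\}$ is monotone
\cite{EP} and disjoint from $T$. Hamiltonian diffeomorphisms act
transitively on germs of Lagrangians, so finitely many Hamiltonian
images of this torus cover $T$.
\end{proof}

The local Floer homology of a clean intersection was computed by
Po\'zniak \cite{Poz}, and the spectral sequences of \cite{Sch} go back
to Oh \cite{Oh96} and Seidel \cite{Sei99}. Clean intersections without
monotonicity are treated in \cite{FOOO}. Auyeung \cite{Auy} and Blakey
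\cite{Bla} identify the first page for certain degenerate
intersections. These works concern the case in which $Y$ is a point.
There the action filtration alone gives a spectral sequence starting
from local Floer homology. If $\dim Y>0$, that filtration mixes strips
in the fibres with strips between $K$ and $T$, and does not exhibit
$HF^*(K,T;\cH^q)$. Transverse compositions are treated by Wehrheim and
Woodward \cite{WW12}, by Lekili and Lipyanskiy \cite{LL} and, with
immersed image and bounding cochains, by Fukaya \cite{Fuk}. Particular
clean situations coming from sphere bundles and group actions appear in
\cite{Per,BK,SchT,LLL}.

These comparisons start from the topology of the manifold $C$, which
is not available to us. We use \eqref{eq:K} only through a constraint
on action values. We evaluate the module on graphs over $K$, as in
Viterbo's sheaf quantization \cite{Vit}, and obtain local systems from
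a Mayer--Vietoris sequence in the manner of Varolgunes \cite{Var}. Then
we remove these local systems one at a time by mapping cones, lowest
degree first. The maps are products with distinguished elements, as in
\cite{LL,Fuk}. For cotangent bundles, related descriptions by local
systems are found in \cite{Abo,AGIV}.

\section{Background}

\subsection{Action and degree}\label{sec:action}
Let $\mathfrak D$ be the square of the determinant line bundle of $TY$.
The tangent planes of a Lagrangian $G\subset Y$ trivialize
$\mathfrak D|_G$. A path $\gamma\in\cP$ also determines a non-zero
vector over $e(\gamma)$. To obtain it, transport the squared
determinant of $T_{\gamma(0)}L_0$ along $\gamma$ and divide by that of
$L$. So $e^*\mathfrak D$ is trivialized, and $\mu\in H^2(e;\Z)$ is the
relative first Chern class. The class $[\omega]$ is given by $\omega_Y$
together with the action one-form on $\cP$.

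By \eqref{eq:M} we can fix an $N$-th root of $\mathfrak D$ and of its
trivialization, and a connection on the root with Chern form
$\omega_Y/\tau N$, with the following property. In the trivialization,
$\tau N$ times the connection form is exact on $K$ and $T$, and differs
from the action form by an exact form on $\cP$. We fix primitives. A
\emph{graded Lagrangian} is any closed Lagrangian of $Y$ with such a
root and such a primitive (cf.\ \cite{Sei00,WW10}). Hamiltonian
isotopies transport gradings.

For graded $G$ and $G'$, the choice of a real angle between the two
roots along a path defines a $\Z$-cover of the space of paths from $G$
to $G'$. The same holds for the paths in $\cP$ from $L_0$ to
$L\times G$. On these covers the action is real valued and
non-degenerate chords have an integer degree. The deck transformation
$\lambda$ raises the action by $\tau N$ and the degree by $N$. Angles
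add around a polygon, so the energy identity and the index formula
have the same form as for exact graded Lagrangians. We write $\Spec$
for the set of actions of lifted intersection points. Thus
$S=\Spec(L_0,L\times K)$.

\begin{lmm}\label{lmm:spec}
The sets $S$ and $S-S$ are closed and have measure zero. For every
graded Lagrangian $G$ we have
\begin{equation}\label{eq:spec}
  \Spec(L_0,L\times G)\subset S+\Spec(K,G)\,.
\end{equation}
\end{lmm}
\begin{proof}
Both sets are compact modulo $\tau N$, because $C$ is compact. Cover
$C$ by finitely many Darboux charts in which $L\times K$ is the zero
section and $L_0$ is the graph of some $dF_k$. Up to sign and a
constant, the action on $C$ in such a chart is a critical value of
$F_k$. Apply Sard's theorem to the functions $F_k(x)$ and
$F_k(x)-F_l(x')$. If $(x,y)\in C$ lies on $L\times G$, then
$y\in K\cap G$ by \eqref{eq:K}. The energy identity for the constant
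triangle at $(x,y)$ gives \eqref{eq:spec}.
\end{proof}

\subsection{Floer complexes}\label{sec:floer}
A \emph{brane} $(G,V)$ is a graded Lagrangian with a local system of
finite dimensional $\Z_2$-vector spaces. We omit $V$ if it is trivial
of rank one. The space $\hom((G,V),(G',V'))$ is the sum of the spaces
$\Hom(V_{x(0)},V'_{x(1)})$ over the lifted chords $x$ of a Floer datum.
It is finite dimensional in each degree. Counting polygons defines
$\Lambda$-linear operations $\m(x_1,\dots,x_d)$, see
\cite{Sei08,She,Kon}. We compose from left to right and write
$\partial$ if $d=1$.

If $N=2$ let $w_V$ be the parallel endomorphism of $V$ which sums the
holonomies of the Maslov two discs through a point, and let
$w_0=w_{L_0}+w_L$. If $N>2$ both are zero. A bubble takes away index at
least two. Hence the $A_\infty$-relations with two or more inputs hold,
and the remaining one reads $\partial^2x=\lambda(w_Vx+xw_{V'})$, see
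\cite{Kon}. The branes with $w_V=w_0$ form the $A_\infty$-category
$\cF$.

A \emph{module} $\cN$ assigns to every brane a graded $\Lambda$-module
$\cN(G,V)$ and has operations $\m(u,x_1,\dots,x_d)$. We require the
$A_\infty$-relations with two or more inputs, and
\begin{equation}\label{eq:curv}
  \partial^2u=\lambda u(w_V+w_0)\,.
\end{equation}
We also require that parallel endomorphisms of the local systems act
and that the operations are balanced over them. The restriction of
$\cN$ to $\cF$ is an ordinary $A_\infty$-module.

The main example is the quilted module
$\cM(G,V)=CF^*(L_0,L\times(G,V))$, cf.\ \cite{MWW}. Its operations
count strips in $X\times Y$ with one side on $L_0$. The other side
carries $d$ punctures and is mapped to
$L\times G_0,\dots,L\times G_d$. Near this side the data are split,
and in $X$ they consist of a fixed almost complex structure. When
punctures collide a polygon splits off. In moduli spaces of dimension
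at most one its $X$-component is constant for index reasons. This gives
the relations, and \eqref{eq:curv} is Oh's formula. The restriction of
$\cM$ to $\cF$ is cohomologically unital. By the usual argument
\cite[\S10a]{Sei08}, the pair $(\cF,\cM)$ is independent of
perturbation data and of Hamiltonian isotopies of $L_0$ up to
quasi-isomorphism.

We put $\cY_V=\hom((K,V),\,\cdot\,)$ and $CF^*(K,T;V^\vee)=\cY_V(T)$.
We call $\cM$ and the $\cY_V$ \emph{elementary modules}, although
$\cY_V$ satisfies \eqref{eq:curv} only if $w_V=w_0$.

\subsection{The action filtration}\label{sec:filtration}
Let $F^a$ be the span of the generators of action at least $a$. For
$I=[a,b)$ with $b-a\le\tau N$ the quotient $F^a/F^b$ is a complex
whenever $\partial$ preserves $F^a$ and $F^b$. We denote its cohomology
by $H^*_I$.

Fix finitely many Lagrangians, a bound for the number of inputs, and
$\eta>0$. We take the almost complex structures close to a fixed one
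and the Hamiltonian terms small. For transverse pairs we use no
Hamiltonian term. Then every generator has action within $\eta$ of the
spectrum, and every operation lowers the total action by at most
$\eta$, see \cite[\S3]{BCS}.

For a function $f$ on a graded Lagrangian $G$ let $G_f$ be the graph of
$df$ in a Weinstein neighbourhood. We choose signs and gradings such
that a critical point of $g-f$, as a generator of $\hom(G_f,G_g)$, has
its critical value as action and its Morse index as degree. For small
$\eta$ we have the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Counting half-planes with moving boundary condition
  gives a cycle $c_{fg}\in\hom((G_f,V),(G_g,V))$ of degree zero and
  action at least $\min(g-f)-\eta$. The sum $\m(c_{fg},c_{gh})+c_{fh}$
  is the boundary of an element of action at least
  $\min(g-f)+\min(h-g)-\eta$. On an elementary module the product with
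  $c_{fg}$ is chain homotopic to the continuation map, by a homotopy
  which changes action by at least $\min(g-f)-\eta$. See
  \cite[\S8]{Sei08} and \cite[\S3]{BCS}.
\item\label{F2} Let $f_s$ be an increasing path of functions. If the
  end points of $I$ avoid the spectrum of an elementary module at
  $G_{f_s}$ for all $s$, then continuation is an isomorphism on $H_I$.
\item\label{F3} Suppose that the Weinstein neighbourhood contains the
  disc bundle of radius $10$. There is $\e_0>0$ such that for
  $|f|,|g|<\e_0$ and $|df|,|dg|\le5$, and for regular values $a<b$ of
  $g-f$ in $(-3\e_0,3\e_0)$,
  \[
  H^*_{[a,b)}\hom((G_f,V),(G_g,V'))\cong
  H^*(\{g-f<b\},\{g-f<a\};\Hom(V,V'))\,.
  \]
  If $a<\min(g-f)$, a parallel morphism $\phi$ over $\{g-f<b\}$ thus
  defines a class $c(\phi)$ of degree zero. We have
  $c(\mathrm{id})=[c_{fg}]$ and
  $\m(c(\phi),c(\psi))=c(\psi\circ\phi)$, below any action level at
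  which the product is defined.
\end{enumerate}
Fact \ref{F2} follows from \ref{F1} by cutting the path into short
pieces. For \ref{F3}, the monotonicity lemma keeps curves of small
energy in the Weinstein neighbourhood. In $T^*G$ the statement is the
identification of strips and triangles with gradient lines and trees
\cite{Flo89,FO}.

\begin{lmm}\label{lmm:triangle}
Suppose that near a point $z$ the branes $G_0,G_1,G_2$ are the graphs
of $-\varphi,0,\varphi$ over $G_1$, with the same local system, where
$\varphi(z)=0$ is a non-degenerate minimum. Let
$z_{kl}\in\hom(G_k,G_l)$, $k<l$, be the identity at the generator near
$z$. There is $\hbar>0$ such that for all sufficiently small
perturbations
\[
\partial z_{kl}\in F^\hbar,\qquad \m(z_{01},z_{12})+z_{02}\in F^\hbar\,.
\]
\end{lmm}
\begin{proof}
Take a Darboux ball in which any two of the Lagrangians meet only at
$z$. By the monotonicity lemma and Gromov compactness, a solution with
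a corner near $z$ which leaves the ball has energy at least $2\hbar$,
for some $\hbar>0$. Strips in the ball have index zero. Triangles in
the ball converge to the constant triangle as the perturbation tends to
zero. The constant triangle has index zero. An element in the kernel of
its linearization has zero area and therefore vanishes. So it is
regular, and exactly one triangle contributes.
\end{proof}

\section{Test functions and towers}\label{sec:towers}

\subsection{Test functions}
Choose a metric on $K$ such that a Weinstein neighbourhood contains the
disc bundle of radius $10$. Choose $r>0$ such that balls of radius
$10r$ are geodesically convex, and the distance from the centre is
convex on them and smooth off the centre. Cover $K$ by finitely many
open balls $U_\nu$ with centres $y_\nu$ and radii $r_\nu<r$, and put
$d_\nu=\dist(y_\nu,\cdot)-r_\nu$. By Sard's theorem we may assume that
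the boundary spheres are in general position. Then for small $\e>0$ the
sets $\{d_\nu\le\e\}$ have the same nerve as the $U_\nu$, and there is
a vector field $Z$ with $Z\cdot d_\nu>0$ wherever $|d_\nu|\le2\e$. We
fix such an $\e<\min(r,\e_0/10)$ outside $S-S$.

For a non-empty set $\sigma$ of indices, a non-empty collection
$\Sigma$ of such sets and a point $y\in K$, put
\begin{gather*}
U_\sigma=\bigcap_{\nu\in\sigma}U_\nu,\qquad
b_\sigma=\min\big(\e,\max(0,\max_{\nu\in\sigma}d_\nu)\big),\\
U_\Sigma=\bigcup_{\sigma\in\Sigma}U_\sigma,\qquad
b_\Sigma=\min_{\sigma\in\Sigma}b_\sigma,\qquad
b_y=\min(\e,\dist(y,\cdot))\,.
\end{gather*}
If $U_\sigma$ is empty then $b_\sigma\equiv\e$. Let
$g_y=\vartheta(\dist(y,\cdot))$, where $\vartheta$ is smooth,
$\vartheta(s)=s^2$ near zero, $0<\vartheta'\le1$ on $(0,2\e)$ and
$\vartheta=\e$ on $[2\e,\infty)$. Then $g_y\le b_y$, and
$b_\sigma\le b_y$ for $y\in U_\sigma$.

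Given $\delta>0$, a \emph{model} of a function $f:K\to[0,\e]$ is a
smooth function $f'$ with $|f'-f|=O(\delta)$ and $|df'|\le2$ whose
critical values lie within $O(\delta)$ of $\{0,\e\}$. We mollify with a
non-negative kernel, so that inequalities are preserved.

\begin{lmm}\label{lmm:models}
For every $\delta>0$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item Sufficiently fine mollifications of $b_\Sigma$, $b_y$ and $g_y$
  are models.
\item For $y\in U_\sigma$, the mollifications of $b_\sigma$ and of
  $g_y$ are joined to that of $b_y$ by increasing paths of models.
\item Let $f=b_\Sigma$ and $g=b_{\Sigma'}$. The functions $\min(f,g)$,
  $f$, $g$, $\max(f,g)$ have models
  \[
  f_0,\qquad f_1=f_0+\beta_1,\qquad f_2=f_0+\beta_2,\qquad
  f_3=f_0+\beta_1+\beta_2\,,
  \]
  where $\beta_1,\beta_2\ge0$ have disjoint supports and vanish to
  infinite order at their zeros.
\end{enumerate}
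\end{lmm}
\begin{proof}
The derivative of $b_\Sigma$ along $Z$ is bounded below by a positive
constant almost everywhere on $\{0<b_\Sigma<\e\}$. So a fine
mollification has positive derivative along $Z$ where
$\delta\le b_\Sigma\le\e-\delta$. For $b_y$, $g_y$ and the paths in
(ii) we argue in the same way with the radial vector field at $y$. From
$g_y$ to $b_y$ take the linear path. From $b_\sigma$ to $b_y$ take
$\min(\e,\max(0,D_s))$, where
\[
D_s=(1-s)\max_{\nu\in\sigma}d_\nu+s\dist(y,\cdot)\,.
\]
This function increases with $s$ and exceeds $\e$ outside the ball of
radius $3r$ about $y$. It is convex on that ball and $D_s(y)\le0$. So
its radial derivative is at least $D_s/3r$ where $0<D_s<\e$.

For (iii) let $\tilde f,\tilde g$ be mollifications and
$v=\tilde g-\tilde f$. Choose a smooth $\theta$ with $0\le\theta'\le1$
which vanishes exactly on $(-\infty,\delta]$ and equals $s-2\delta$ for
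$s\ge3\delta$. Put $\beta_1=\theta(-v)$, $\beta_2=\theta(v)$ and
$f_0=\tilde f-\beta_1$. Then the $f_k$ are $O(\delta)$-close to the
required functions. Each $df_k$ is a convex combination of $d\tilde f$
and $d\tilde g$. The form $d\tilde f$ occurs only where
$f_k=f+O(\delta)$, and $d\tilde g$ only where $f_k=g+O(\delta)$. Hence
$Z\cdot f_k>0$ unless $f_k$ is within $O(\delta)$ of $\{0,\e\}$.
\end{proof}

\subsection{Choices}\label{sec:choices}
The remaining choices are made in the following order.
\begin{enumerate}[label=(\arabic*)]
\item Choose $t\in(0,1)$ such that $[\e,(1+t)\e]$ is disjoint from
  $S-S$. Choose $\rho>0$ such that $10\rho<t\e$ and the distance
  between these two sets exceeds $3\rho$.
\item Choose windows $I_1,\dots,I_\kappa$ of length less than $\rho$,
  and put $s_i=\min(S\cap I_i)$. From now on the translates
  $I_i+k\tau N$ are called windows too. Let $n$ be the sum of the
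  dimensions of $HF^*_{I_i}(L_0,L\times K_y)$ over $1\le i\le\kappa$
  and over one point $y$ in each component of $K$.
\item Choose $\delta$. The constants in $O(\delta)$ below depend only
  on $\kappa n$. We take $\delta$ so small that all these errors are
  less than a tenth of $\rho$ and of the distance from $S$ to the end
  points of the windows.
\item Choose the models of Lemma~\ref{lmm:models} for all
  $\Sigma,\Sigma'$ and for finitely many points $y$, among them one in
  each non-empty $U_\sigma$. Add $(1+t/2)f$ and $(1+t)f$ for the
  mollification $f$ of each $b_\sigma$.
\item Replace $L_0$ in $\cM$ by a Hamiltonian perturbation, and replace
  $K$ in $\cY_V$ by the graph $K'$ of a model of the zero function.
  They are taken transverse to $L\times K_f$ and to $K_f$,
  respectively, for the functions $f$ in (4). They are taken so close
  to $L_0$ and $K$ that the new spectra lie within $\delta$ of the old
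  ones, also along the paths which we use. This is possible by
  compactness.
\item Choose Floer data as in Section~\ref{sec:filtration} for these
  finitely many Lagrangians and at most $\kappa n+3$ inputs. We take
  $\eta\le\delta$, and small compared with the gaps between the action
  values of the transverse intersections in (5).
\end{enumerate}

We call a graded Lagrangian $G$ \emph{adapted} if every element of
$\Spec(K,G)$ either lies within $O(\delta)$ of $\tau N\Z$ or has
distance more than $2\rho$ from $S-S$. If $f$ is a model and
$1\le s\le1+t$, then $K_{sf}$ is adapted.

\subsection{Towers}
Let $\cN$ be a module, $V$ a local system on $K$ and $u\in\cN(K',V)$ an
element of degree $j$. Define a pre-morphism $\ell_u:\cY_V\to\cN$ by
\[
\ell_u(x,x_1,\dots,x_d)=\m(u,x,x_1,\dots,x_d)\,.
\]
The $A_\infty$-relations say that the differential of $\ell_u$ is
$\ell_{\partial u}$. Put $w=w_V+w_0$. We enlarge $\cN$ by two kinds of
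\emph{attachment}. The symbols $P$ and $Q$ record a shift of degree and
action.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Let $i<\kappa$. Suppose that $u$ has action at least
  $s_i-O(\delta)$ and that $\partial u$ has action at least
  $s_{i+1}-O(\delta)$. Put $\cN'=\cN\oplus P\cY_V\oplus Q\cY_V$, where
  $P$ has degree $j-1$ and action $s_i$, and $Q$ has degree $j$ and
  action $s_{i+1}$. To the operations of the summands add $\ell_u$ on
  $P\cY_V$ and $\ell_{\partial u}$ on $Q\cY_V$. To the differential
  add also
  \begin{equation}\label{eq:PQ}
    Px\mapsto Qx,\qquad Qx\mapsto\lambda P(wx)\,.
  \end{equation}
\item\label{B} Suppose that $w=0$, that $\partial u=0$, and that $u$
  has action at least $s_\kappa-O(\delta)$. Let $\cN'=\cN\oplus P\cY_V$
  be the cone of $\ell_u$, where $P$ has degree $j-1$ and action
  $s_\kappa$.
\end{enumerate}

\begin{lmm}\label{lmm:attach}
In both cases $\cN'$ is a module which contains $\cN$. In case \ref{A}
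the inclusion is a quasi-isomorphism over $\cF$.
\end{lmm}
\begin{proof}
Case \ref{B} is the usual cone. In case \ref{A}, the component of the
relations from $P\cY_V$ to $\cN$ is
$\ell_{\partial u}+\ell_{\partial u}=0$. The component from $Q\cY_V$ to
$\cN$ is $\ell_{\partial^2u}+\lambda\ell_{uw}$, which vanishes by
\eqref{eq:curv}. The maps \eqref{eq:PQ} commute with the operations of
$\cY_V$. Their composition adds $\lambda wx$ to
$\partial^2x=\lambda(w_Vx+xw_{V'})$, which gives \eqref{eq:curv}.
Finally $Qx\mapsto Px$ contracts $\cN'/\cN$.
\end{proof}

A \emph{tower} is a module obtained from $\cM$ by at most $\kappa n$
attachments. Over $\cF$ it is an iterated extension of cohomologically
unital modules, and hence is cohomologically unital. In the next lemma
all Lagrangians belong to the chosen finite collection.

\begin{lmm}\label{lmm:window}
Let $\cN$ be a tower, $I$ a window and $G$ adapted.
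\begin{enumerate}[label=(\roman*)]
\item The group $H^*_I\cN(G,V)$ is defined. An element of
  $\hom((G,V),(G',V'))$, with $G'$ adapted, acts on it if it has action
  at least $-O(\delta)$ and is a cycle modulo $F^{3\rho/2}$. This
  action is compatible with products.
\item The complexes in the window $I$ have a finite filtration which is
  preserved by these operations. Its subquotients are complexes of
  elementary modules in the corresponding action intervals.
\item The element $c_{fg}$ acts as an isomorphism if the two graphs are
  adapted and $|f-g|=O(\delta)$. The same holds if $f$ and $g$ are
  joined by one of the increasing paths with adapted graphs.
\end{enumerate}
\end{lmm}
\begin{proof}
By \eqref{eq:spec}, and since $s_i\in S$, all generators of $\cN(G,V)$
have action within $O(\delta)$ of $S+\Spec(K,G)$. Each attachment uses
operations with one more input and adds $O(\delta)$ to their loss of
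action. So the operations of $\cN$ with at most three inputs lower
action by $O(\delta)$.

If $a\in\Spec(K,G)$ has distance more than $2\rho$ from $S-S$, then
$S+a$ has distance more than $\rho$ from $I$. Otherwise $S+a$ lies
within $O(\delta)$ of $S$. Hence no generator has action near an end
point of $I$, and losses of $O(\delta)$ do not affect the window. An
element of $F^{3\rho/2}$ moves every generator out of it. Together with
the $A_\infty$-relations this shows (i).

If $Px$ or $Qx$ lies in the window, then $x$ has action near
$\tau N\Z$. So the maps \eqref{eq:PQ} send it to a higher window, and
they vanish on the complex in $I$. The order of the attachments then
gives the filtration in (ii).

For elementary modules (iii) follows from \ref{F1} and \ref{F2}. In
general use (ii) and the five lemma.
\end{proof}

\section{Local systems}

\subsection{Main statement}
\begin{prp}\label{prp:local}
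For every tower $\cN$ and every window $I$ there is a graded local
system $\cH_I^*(\cN)$ of finite total rank on $K$ with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item Its stalk at each of the chosen points $y$ is $H^*_I\cN(K_y)$.
  For $\cN=\cM$ the stalk at any $y\in K$ is
  $HF^*_I(L_0,L\times K_y)$.
\item Suppose that $\cH^q_I(\cN)=0$ for $q<j$. Then $H^q_I\cN(K',V)=0$
  for $q<j$ and all $V$. Moreover
  \[
  H^j_I\cN(K',V)\cong\Hom(V^\vee,\cH^j_I(\cN))\,,
  \]
  compatibly with parallel endomorphisms of $V$. The right-hand side
  consists of morphisms of local systems.
\item The construction applies to quotients of towers and gives long
  exact sequences. If $P$ has action in $I$, the summand $P\cY_V$
  contributes $V^\vee$ in the degree of $P$, and likewise for $Q$. In
  the situation of (ii), the map $V^\vee\to\cH^j_I(\cN)$ induced by
  $\ell_u$ is the morphism which corresponds to the class of $u$.
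\end{enumerate}
\end{prp}

We fix $\cN$ and $I$. For $f=b_\Sigma$, $b_y$ or $g_y$ put
$H^*(f;V)=H^*_I\cN(K_{f'},V)$, where $f'$ is a model of $f$. By
Lemma~\ref{lmm:window} and \ref{F1} this is independent of the model,
and for $f\le g$ there are functorial \emph{restriction maps}
$H^*(f;V)\to H^*(g;V)$.

\subsection{The Mayer--Vietoris sequence}
\begin{lmm}\label{lmm:MV}
For $f=b_\Sigma$ and $g=b_{\Sigma'}$ the restriction maps fit into an
exact sequence
\begin{multline*}
\dots\to H^{q-1}(\max(f,g);V)\to H^q(\min(f,g);V)\\
\to H^q(f;V)\oplus H^q(g;V)\to H^q(\max(f,g);V)\to\cdots
\end{multline*}
\end{lmm}
\begin{proof}
Take the models $f_0,\dots,f_3$ of Lemma~\ref{lmm:models}(iii), and
write $c_{kl}$ for the cycles of \ref{F1} between them. There is an
element $h$ of action at least $-\eta$ with
\[
\partial h=\m(c_{01},c_{13})+\m(c_{02},c_{23})\,.
\]
Let $A_k$ be the complex of $\cN(K_{f_k},V)$ in the window $I$. The
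products with the $c_{kl}$ and the homotopy
\[
x\mapsto\m(x,c_{01},c_{13})+\m(x,c_{02},c_{23})+\m(x,h)
\]
define a total complex of $A_0\to A_1\oplus A_2\to A_3$. We have to
show that it is acyclic. By Lemma~\ref{lmm:window}(ii) we may assume
that $\cN$ is elementary.

Now all four pairs of Lagrangians are transverse. Cut the window into
intervals which contain one action value each. By the choice of $\eta$
this filters the total complex. On a subquotient the Floer
differentials vanish, and by \ref{F1} the products with the $c_{kl}$
are the action preserving parts of the continuation maps.

A continuation strip $v$ from $f_k$ to $f_k+\beta$, where
$\beta\in\{\beta_1,\beta_2\}$, has the moving boundary condition given
by $f_k+\chi(s)\beta$ with $\chi'\ge0$. It raises the action by
\[
E(v)+\int_\R\chi'(s)\,\beta(v(s,1))\,ds\,,
\]
where $\beta$ is evaluated at the base point in $K$. If this vanishes,
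$v$ is constant and lies over a zero of $\beta$. Such constant strips
are regular, because $\beta$ vanishes there to infinite order. So the
action preserving part sends a generator over $\{\beta=0\}$ to itself
and all other generators to zero.

The sequence $A_0\to A_1\oplus A_2\to A_3$ therefore splits, on the
subquotient, into a sum over intersection points. Over a point where
$\beta_1>0$ we have $\beta_2=0$ nearby. There $A_0\to A_2$ and
$A_1\to A_3$ are isomorphisms and the other two maps vanish. The case
$\beta_2>0$ is symmetric. Over a common zero all four maps are the
identity. In each case the sequence is short exact, so the total
complex is acyclic.
\end{proof}

\subsection{Coefficients}
\begin{lmm}\label{lmm:coeff}
If $U_\sigma\ne\emptyset$ there is an isomorphism
\[
\Psi:H^*(b_\sigma;\Z_2)\otimes V(U_\sigma)\to H^*(b_\sigma;V)\,,
\]
which commutes with the restriction maps for $\sigma\subset\sigma'$ and
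with parallel endomorphisms of $V$. Under $\Psi$, the product with
$c(\alpha)$ for $\alpha\in V^\vee(U_\sigma)$ is the contraction with
$\alpha$.
\end{lmm}
\begin{proof}
Let $f$ be the mollification of $b_\sigma$, and put $f^+=(1+t/2)f$ and
$f^{++}=(1+t)f$. By Lemma~\ref{lmm:window}(iii) all three functions
compute the same groups. Since $10\rho<t\e$, the set
\[
\{f^+-f\le2\rho\}=\{f^{++}-f^+\le2\rho\}
\]
lies in the convex set $\{b_\sigma<\e\}$. Parallel sections over
$U_\sigma$ extend uniquely to that set. So by \ref{F3} sections $v$ of
$V$ and $\alpha$ of $V^\vee$ give classes $c(v)$ and $c(\alpha)$
between consecutive graphs, defined below a regular value close to
$2\rho$. They act by Lemma~\ref{lmm:window}(i).

Put $\Psi(x\otimes v)=\m(x,c(v))$. With dual bases $v_k$ and $\alpha_k$
put $\Psi'(x)=\sum_k\m(x,c(\alpha_k))\otimes v_k$. By the product rule
in \ref{F3}, both $\Psi'\Psi$ and $\Psi\Psi'$ are continuation from $f$
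to $f^{++}$. So $\Psi$ is invertible, and the last claim holds. For
$\sigma\subset\sigma'$ the two ways around the restriction square are
both the product with $c(v)$, by the same rule. Finally
$c(v)\phi=c(\phi v)$ for a parallel endomorphism $\phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:local}}
\begin{proof}\setcounter{stp}{0}
\begin{stp} We define $\cH_I(\cN)$ and show (i). \end{stp}
Let $y\in U_\sigma$ be one of the chosen points. By
Lemmas~\ref{lmm:models}(ii) and \ref{lmm:window}(iii), the maps
\[
H^*(b_\sigma;\Z_2)\to H^*(b_y;\Z_2)\leftarrow H^*(g_y;\Z_2)
\]
are isomorphisms. For $\cN=\cM$ they are ordinary continuation maps,
and $y$ may be any point of $U_\sigma$. Taking $y\in U_{\sigma'}$ shows
that restriction from $b_\sigma$ to $b_{\sigma'}$ is an isomorphism
whenever $\sigma\subset\sigma'$ and $U_{\sigma'}\ne\emptyset$. The
$U_\nu$ form a good cover. Hence there is a local system
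$\cH=\cH_I(\cN)$ with $\cH^*(U_\sigma)=H^*(b_\sigma;\Z_2)$, and it
satisfies (i). By Lemma~\ref{lmm:coeff}
\begin{equation}\label{eq:ball}
  H^*(b_\sigma;V)=\Gamma(U_\sigma;\cH^*\otimes V)\,.
\end{equation}
This holds also if $U_\sigma$ is empty, because then no generator lies
in the window.

\begin{stp} We show (ii). \end{stp}
Restriction to the $b_\sigma$ with $\sigma\in\Sigma$ defines a map
\[
H^j(b_\Sigma;V)\to\Gamma(U_\Sigma;\cH^j\otimes V)\,.
\]
We claim that it is bijective and that $H^q(b_\Sigma;V)=0$ for $q<j$.
If $\Sigma$ has one element this is \eqref{eq:ball}. Otherwise write
$\Sigma=\Sigma'\sqcup\{\sigma\}$ and
$\Sigma''=\{\sigma'\cup\sigma\mid\sigma'\in\Sigma'\}$. Then
\[
\min(b_{\Sigma'},b_\sigma)=b_\Sigma,\qquad
\max(b_{\Sigma'},b_\sigma)=b_{\Sigma''},\qquad
U_{\Sigma'}\cap U_\sigma=U_{\Sigma''}\,.
\]
By induction on the number of elements, the claim holds for $\Sigma'$
and $\Sigma''$. Lemma~\ref{lmm:MV} now gives the vanishing, and shows
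that $H^j(b_\Sigma;V)$ consists of the pairs of sections over
$U_{\Sigma'}$ and $U_\sigma$ which agree over $U_{\Sigma''}$. This is
the claim. If $\Sigma$ consists of all singletons, then $b_\Sigma=0$
and $U_\Sigma=K$, and (ii) follows.

\begin{stp} We show (iii). \end{stp}
Step 1 applies to quotients without change. An inclusion of towers
gives short exact sequences of complexes in the window which commute
with the restriction maps. This yields the long exact sequences.

Let $P$ have action $s\in I=[a,b)$, and let $f$ be a model of
$b_\sigma$ with $U_\sigma\neq\emptyset$. By \ref{F3} the cohomology of
$P\cY_V(K_f)$ in the window is that of a sublevel set at height $b-s$,
with coefficients in $V^\vee$. The function in question is
$O(\delta)$-close to $b_\sigma$ and has no critical value near $b-s$.
So the inclusion of two nearby sublevel sets is a homotopy equivalence
which factors through a convex sublevel set of $b_\sigma$. They are
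therefore contractible, and the cohomology consists of the classes
$Pc(\alpha)$ with $\alpha\in V^\vee(U_\sigma)$.

The map $\ell_u$ sends $Pc(\alpha)$ to $\m(u,c(\alpha))$. By the
product rule in \ref{F3} this is obtained by restricting $u$ to
$b_\sigma$ and then multiplying with $c(\alpha)$. By
Lemma~\ref{lmm:coeff} it is the contraction of $\alpha$ with the
section defined by $u$.
\end{proof}

\section{Vanishing}

So far we have evaluated towers only on graphs over $K$. The next
statement passes to arbitrary Lagrangians.

\begin{prp}\label{prp:vanish}
Let $(T,V)$ be an object of $\cF$. If $\rho$ is sufficiently small, the
other choices in Section~\ref{sec:choices} can be made such that the
following holds. Every tower $\cN$ with $\cH_I^*(\cN)=0$ for all
windows $I$ is acyclic at $(T,V)$.
\end{prp}
\begin{proof}\setcounter{stp}{0}
\begin{stp} We put $T$ into a normal form. \end{stp}
Acyclicity is invariant under Hamiltonian isotopies of $T$, so let $T$
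be transverse to $K$. Near $z\in K\cap T$ take Darboux coordinates
$(x,\xi)$ centred at $z$ with $K=\{\xi=0\}$. Both $T$ and $K_z$ have
the form $x=dh(\xi)$, where $h$ vanishes to second order at zero. Cut
off the difference of the two functions $h$. With the appropriate sign
its Hamiltonian flow fixes $K$ pointwise and carries one germ to the
other. So we may assume that $T=K_z$ near every $z\in K\cap T$.

Let $a_z$ be the action of a lift of $z$. A small Hamiltonian which is
constant near each $z$ shifts these numbers independently. By
Lemma~\ref{lmm:spec} we may assume that
\begin{equation}\label{eq:generic}
  a_z-a_{z'}\notin S-S\qquad\text{for }z\ne z'\,.
\end{equation}

\begin{stp} We make the choices. \end{stp}
Fix $z$, and shift the action and degree of $T$ such that it agrees
with $K_z$ near $z$ as a graded Lagrangian. Choose a function
$\varphi\ge0$ on $T$ which vanishes only at $z$ and is non-degenerate
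there. Take it so small that for $|s|\le1$ the graph $T_{s\varphi}$
meets $K$ transversely, in $z$ and in points with action outside $S-S$.
This is possible by \eqref{eq:generic}. Give $K_z$ the constant local
system $V_z$. Let $\hbar$ be the constant of Lemma~\ref{lmm:triangle}
for $T_{-\varphi},K_z,T_\varphi$, decreased below the positive critical
values of $\varphi$.

Take $\rho<\hbar/2$ so small that all $T_{s\varphi}$ are adapted, and
do this for each of the finitely many $z$. Then include the points $z$,
the Lagrangians $T$ and $T_{\pm\varphi}$, and the paths $T_{s\varphi}$
in the choices (4)--(6).

\begin{stp} We show that $H^*_I\cN(T,V)=0$ for every window $I$, with
$T$ shifted as in Step 2. \end{stp}
By Lemma~\ref{lmm:window}(iii) the maps
\[
H^*_I\cN(T_{-\varphi},V)\to H^*_I\cN(T,V)\to H^*_I\cN(T_\varphi,V)
\]
are isomorphisms. Their composition is the product with
$c_{-\varphi,\varphi}$. By \ref{F3} this cycle equals $z_{02}$ modulo
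$F^\hbar$, and by Lemma~\ref{lmm:triangle} it equals
$\m(z_{01},z_{12})$ modulo $F^\hbar$. So the composition factors
through $H^*_I\cN(K_z)\otimes V_z$. This group vanishes by
Proposition~\ref{prp:local}(i).

\begin{stp} We conclude. \end{stp}
Undo the shifts. The intervals $I+a_z$, for all windows $I$ and all
$z\in K\cap T$, are pairwise disjoint, because $a_z-a_{z'}$ has
distance more than $2\rho$ from $S-S$. They contain the actions of all
generators of $\cN(T,V)$. So they define a filtration whose
subquotients are acyclic by Step 3. The complex is finite dimensional
in each degree, and hence is acyclic.
\end{proof}

\section{Spectral sequences}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:module}]
\setcounter{stp}{0}
Make the choices of Section~\ref{sec:choices}, without reference to
$T$. We use the following construction repeatedly. Let $\cN$ be a tower
with $\cH^*_{I_i}(\cN)\ne0$, let $j$ be the lowest degree in which it
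is non-zero, and put $V=\cH^j_{I_i}(\cN)^\vee$. By
Proposition~\ref{prp:local}(ii) there is an element $u\in\cN(K',V)$ of
degree $j$ which is a cycle in the window $I_i$ and corresponds to the
identity of $V^\vee$. We call $u$ a \emph{bottom element}. By
Proposition~\ref{prp:local}(iii), an attachment along $u$ removes
$\cH^j_{I_i}$ and leaves the other degrees of $\cH_{I_i}$ unchanged.

\begin{stp} We construct $E_\loc$. \end{stp}
Put $\cN_1=\cM$. Let $i<\kappa$, and suppose that $\cN_i$ is a tower
whose local systems vanish in $I_1,\dots,I_{i-1}$ and whose attached
symbols have action in $I_1,\dots,I_i$. Put
$\cD_i^*=\cH^*_{I_i}(\cN_i)$.

The generators at $K'$ have action within $O(\delta)$ of $S$. So a
bottom element $u$ for $I_i$ has action at least $s_i-O(\delta)$, and
$\partial u$ has action at least $s_{i+1}-O(\delta)$. We can therefore
make attachments of type \ref{A} along bottom elements, one for each
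degree of $\cD_i^*$, until the local system in $I_i$ vanishes. Call the
result $\cN_{i+1}$.

In the window $I_{i+1}$ the quotient $\cN_{i+1}/\cN_i$ is filtered by
the summands $Q\cY_V$. The summand attached in degree $j$ contributes
$\cD_i^j$ in degree $j$. Connecting maps go from later summands to
earlier ones, which have lower degree, so they vanish. In this window
$\cN_i$ agrees with $\cM$. We obtain exact sequences of local systems
\[
\dots\to\cH^q_{I_{i+1}}(\cM)\to\cD^q_{i+1}\to\cD^q_i\to
\cH^{q+1}_{I_{i+1}}(\cM)\to\cdots
\]
They form an exact couple. Its spectral sequence has the first page
$E_{\loc,1}^{ij}=\cH^{i+j}_{I_i}(\cM)$ and converges to
$\cH^*:=\cD^*_\kappa$. By Lemma~\ref{lmm:attach} the inclusion
$\cM\to\cN_\kappa$ is a quasi-isomorphism over $\cF$.

No attachment increases the total rank of the local systems, summed
over $I_1,\dots,I_\kappa$ and over the components of $K$. So at most
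$n$ attachments are made for each window, here and in Step 3. Hence all
our modules are towers.

\begin{stp}
Let $\cN$ be a tower whose local systems vanish in
$I_1,\dots,I_{\kappa-1}$. Then a bottom element $u\in\cN(K',V)$ for
$I_\kappa$ can be chosen with $\partial u=0$, and $w_V=w_0$.
\end{stp}
The windows above $I_\kappa$ are $J=I_i+k\tau N$ with $k\ge1$.
Multiplication by $\lambda^k$ identifies the complexes in $I_i$ and in
$J$ and raises the degree by $kN$. By Proposition~\ref{prp:local}(ii),
the group $H^q_J\cN(K',V)$ vanishes for all $q$ if $i<\kappa$, and for
$q<j+kN$ if $i=\kappa$. Since $N\ge2$ we get
\begin{equation}\label{eq:obstruction}
  H_J^{j+1}\cN(K',V)=0\qquad\text{for all windows $J$ above $I_\kappa$.}
\end{equation}
Let $J$ be the lowest window in which $\partial u$ has a term. If
$\partial u$ is a cycle in $J$, then by \eqref{eq:obstruction} we can
add to $u$ an element of that window such that $\partial u$ moves to
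higher windows. This does not change the class of $u$ in $I_\kappa$.

Put $w=w_V+w_0$. By \eqref{eq:curv} the element
$\partial^2u=\lambda uw$ has no term below $I_\kappa+\tau N$. So we can
correct $u$ until $\partial u$ has no such term either. Then
$uw=\partial(\lambda^{-1}\partial u)$ is a boundary in the window
$I_\kappa$. By Proposition~\ref{prp:local}(ii) its class corresponds to
the transpose of $w$. Hence $w=0$ and $\partial^2=0$ on $\cN(K',V)$. We
can now continue through all higher windows. The process ends with
$\partial u=0$, because the complex is finite dimensional in degree
$j+1$.

\begin{stp} We prove Theorem~\ref{thm:module}. \end{stp}
Starting from $\cN_\kappa$, make attachments of type \ref{B} along the
elements of Step 2, one for each degree of $\cH^*$. The result is a
tower $\cN_\infty$ all of whose local systems vanish. Put
$\cE=(\cN_\infty/\cN_\kappa)[-1]$. This module has an increasing
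filtration with subquotients $CF^{*-q}(K',\,\cdot\,;\cH^q)$. By Step 2
the branes $(K,(\cH^q)^\vee)$ belong to $\cF$. In the homotopy category
of $\cF$-modules we have an exact triangle
\begin{equation}\label{eq:triangle}
  \cE\to\cM\to\cN_\infty\to\cE[1]\,.
\end{equation}
It remains to show that $\cN_\infty$ is acyclic.

Let $\mathcal K$ be the triangulated subcategory generated by the
$\cY_V$ with $(K,V)\in\cF$. Then $\cE\in\mathcal K$. By
Proposition~\ref{prp:local}(ii) the module $\cN_\infty$ is acyclic at
every $(K',V)\in\cF$. So by the Yoneda lemma it is right orthogonal to
$\mathcal K$. A triangle \eqref{eq:triangle} with these two properties
is determined by $\cM$ and $\mathcal K$ up to isomorphism. Since
$(\cF,\cM)$ is independent of all choices up to quasi-isomorphism, so
is $\cN_\infty$.

Given an object $(T,V)$ of $\cF$, repeat the construction with the
choices of Proposition~\ref{prp:vanish}. The resulting tower is acyclic
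at $(T,V)$, and therefore $\cN_\infty$ is acyclic there too. Hence
$\cM\cong\cE$.

\begin{stp} We prove Theorem~\ref{thm:main}. \end{stp}
The finite filtration of $\cE(T)$ gives a spectral sequence which
starts from the groups $HF^p(K,T;\cH^q)$ in total degree $p+q$ and
converges to $HF^*(L_0,L\times T)$. Its successive differentials lower
$q$ by $1,2,\dots$. Numbering its pages from two gives $E$. Together
with Step 1 this shows (i), (iii) and (iv).

The first part of (ii) is Proposition~\ref{prp:local}(i). Suppose that
$L_0$ intersects $L\times Y$ cleanly near $C_y$. By linear symplectic
reduction, $d\pr_Y$ maps the tangent spaces of $C$ onto Lagrangian
subspaces of $TY$. By \eqref{eq:K} these are the tangent spaces of $K$.
So $C\to K$ is a submersion near $C_y$. As $K_y$ is transverse to $K$
at $y$, it follows that $L_0$ intersects $L\times K_y$ cleanly along
$C_y$. If the window $I_i$ contains at most one action value of $C_y$,
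its Floer cohomology is the sum of the local Floer cohomologies of the
components $B$ with action in $I_i$. By Po\'zniak's theorem \cite{Poz}
these are the groups $H^{*-\mu(B)}(B;\Z_2)$. Here $\mu(B)$ is the
degree of the generator which a small Morse perturbation creates at a
minimum on $B$.

Finally let $Y$ be a point. Attachments of type \ref{A} do not change
the cohomology of $F^0/F^{\tau N}$, and $\cN_\kappa$ has cohomology
there only in the window $I_\kappa$. So
$\cH^*=HF^*_{[0,\tau N)}(L_0,L)$, as stated in the introduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abo} M.~Abouzaid.
Nearby Lagrangians with vanishing Maslov class are homotopy equivalent.
\emph{Invent. Math.}, 189:251--313, 2012.

\bibitem{AGIV} T.~Asano, S.~Guillermou, Y.~Ike, and C.~Viterbo.
Regular Lagrangians are smooth Lagrangians. Preprint, 2024.

\bibitem{Auy} S.~Auyeung.
Local Lagrangian Floer homology of quasi-minimally degenerate
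intersections. arXiv:2109.03679, 2021.

\bibitem{BCS} P.~Biran, O.~Cornea, and E.~Shelukhin.
Lagrangian shadows and triangulated categories.
\emph{Ast\'erisque}, 426, 2021.

\bibitem{BK} P.~Biran and M.~Khanevsky.
A Floer--Gysin exact sequence for Lagrangian submanifolds.
\emph{Comment. Math. Helv.}, 88:899--952, 2013.

\bibitem{Bla} K.~Blakey.
Floer homotopy theory and degenerate Lagrangian intersections.
arXiv:2410.11478, 2024.

\bibitem{EP} M.~Entov and L.~Polterovich.
Rigid subsets of symplectic manifolds.
\emph{Compos. Math.}, 145:773--826, 2009.

\bibitem{Flo88} A.~Floer.
Morse theory for Lagrangian intersections.
\emph{J. Differential Geom.}, 28:513--547, 1988.

\bibitem{Flo89} A.~Floer.
Witten's complex and infinite-dimensional Morse theory.
\emph{J. Differential Geom.}, 30:207--221, 1989.

\bibitem{Fuk} K.~Fukaya.
Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$
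functor. arXiv:1706.02131, 2017.

\bibitem{FO} K.~Fukaya and Y.-G.~Oh.
Zero-loop open strings in the cotangent bundle and Morse homotopy.
\emph{Asian J. Math.}, 1:96--180, 1997.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono.
\emph{Lagrangian intersection Floer theory: anomaly and obstruction}.
American Mathematical Society, 2009.

\bibitem{Kon} M.~Konstantinov.
Higher rank local systems in Lagrangian Floer theory.
arXiv:1701.03624, 2017.

\bibitem{LLL} S.-C.~Lau, N.~C.~Leung, and Y.-L.~L.~Li.
Equivariant Lagrangian correspondence and a conjecture of Teleman.
arXiv:2312.13926, 2023.

\bibitem{LL} Y.~Lekili and M.~Lipyanskiy.
Geometric composition in quilted Floer theory.
\emph{Adv. Math.}, 236:1--23, 2013.

\bibitem{MWW} S.~Ma'u, K.~Wehrheim, and C.~Woodward.
$A_\infty$ functors for Lagrangian correspondences.
\emph{Selecta Math.}, 24:1913--2002, 2018.

\bibitem{Oh93} Y.-G.~Oh.
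Floer cohomology of Lagrangian intersections and pseudo-holomorphic
disks.~I. \emph{Comm. Pure Appl. Math.}, 46:949--993, 1993. Addendum,
48:1299--1302, 1995.

\bibitem{Oh96} Y.-G.~Oh.
Floer cohomology, spectral sequences, and the Maslov class of
Lagrangian embeddings.
\emph{Internat. Math. Res. Notices}, 7:305--346, 1996.

\bibitem{Per} T.~Perutz.
A symplectic Gysin sequence. arXiv:0807.1863, 2008.

\bibitem{Poz} M.~Po\'zniak.
Floer homology, Novikov rings and clean intersections.
In \emph{Northern California Symplectic Geometry Seminar}, pages
119--181. American Mathematical Society, 1999.

\bibitem{Sch} F.~Schm\"aschke.
Floer homology of Lagrangians in clean intersection.
arXiv:1606.05327, 2016.

\bibitem{SchT} F.~Schm\"aschke.
\emph{Abelianization and Floer homology of Lagrangians in clean
intersection}. PhD thesis, Universit\"at Leipzig, 2016.

\bibitem{Sei99} P.~Seidel.
Lagrangian two-spheres can be symplectically knotted.
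\emph{J. Differential Geom.}, 52:145--171, 1999.

\bibitem{Sei00} P.~Seidel.
Graded Lagrangian submanifolds.
\emph{Bull. Soc. Math. France}, 128:103--149, 2000.

\bibitem{Sei08} P.~Seidel.
\emph{Fukaya categories and Picard--Lefschetz theory}.
European Mathematical Society, 2008.

\bibitem{She} N.~Sheridan.
On the Fukaya category of a Fano hypersurface in projective space.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 124:165--317, 2016.

\bibitem{Var} U.~Varolgunes.
Mayer--Vietoris property for relative symplectic cohomology.
\emph{Geom. Topol.}, 25:547--642, 2021.

\bibitem{Vit} C.~Viterbo.
Sheaf quantization of Lagrangians and Floer cohomology.
arXiv:1901.09440, 2019.

\bibitem{WW10} K.~Wehrheim and C.~Woodward.
Quilted Floer cohomology. \emph{Geom. Topol.}, 14:833--902, 2010.

\bibitem{WW12} K.~Wehrheim and C.~Woodward.
Floer cohomology and geometric composition of Lagrangian
correspondences. \emph{Adv. Math.}, 230:177--228, 2012.

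\end{thebibliography}

\end{document}
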